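\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\dd}{{\rm d}}
\newcommand{\tD}{\widetilde D}

\title{Lie Algebroids as Quotients\\ of Geometrically Deformed Chevalley--Eilenberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector bundle $V\to M$ gives rise to a curved $L_\infty$ algebra over the de Rham algebra of $M$. Cui proved that its geometric deformations are in bijection with the Lie algebroid structures on $V$. We give a short proof, valid for all connections and gauges. The Chevalley--Eilenberg algebra of the Lie algebroid is the quotient of that of the deformation by the differential ideal generated by the formal coordinates on $T_M$. Both directions of the bijection follow from this description and the inversion of one triangular linear operator. No higher bracket is computed, and no curvature identity, jet bundle or resolution of the algebra of functions is used.
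\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 53D17; 58A50

\section{Introduction}

Let $\mathfrak a$ be a module over a Lie algebra $\mathfrak k$. Besides the semidirect sum, there may be many brackets on $\mathfrak k\oplus\mathfrak a$ that contain $\mathfrak k$ as a subalgebra and induce the given action on the quotient $\mathfrak a$. In general they are hard to list. Cui~\cite{Cui} found a geometric version of this problem that has a complete answer. The role of $\mathfrak k$ is played by the curved $L_\infty$ algebra $\mathfrak h=\Omega_M\otimes\Gamma(T_M)[-1]$ of a manifold $M$, and that of $\mathfrak a$ by the module $\mathfrak v=\Omega_M\otimes\Gamma(V)$ of a vector bundle $V$. The solutions are called geometric deformations, and by~\cite[Theorem~2.12]{Cui} they correspond bijectively to Lie algebroid structures on $V$.

In this paper we reprove that result (see Theorem~\ref{thm:main}). Let $\tD$ be the Chevalley--Eilenberg (CE) differential of a geometric deformation, and let $y^i$ be the formal coordinates along $T_M$. Our proof rests on the identification
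\begin{equation}\label{eq:quotient}
C^*(\mathfrak h\oplus\mathfrak v)\big/\bigl(y^i,\tD y^i\bigr)\;\cong\;\Gamma\bigl(\wedge V^\vee\bigr).
\end{equation}
The ideal is visibly $\tD$-stable. So $\Gamma(\wedge V^\vee)$ inherits a differential, which is the same thing as a Lie algebroid structure~\cite{Vain} (see Proposition~\ref{prop:down}). Conversely, prescribing the differential on the quotient amounts to prescribing the constant term of the deformation. A linear lemma then supplies the remaining terms, and the uniqueness part of the same lemma gives $\tD^2=0$ (see Proposition~\ref{prop:up}).

We now compare this with earlier work. The proof in~\cite{Cui} constructs two families of brackets by two recursions, which rely on a compatibility lemma. It computes the brackets $\rho_2$ and $\mu_3$ in terms of connections, curvature and gauge, and matches the lowest quadratic relations with the anchor condition and the Bianchi identity of a Lie algebroid. A further induction gives the higher relations. Here one linear lemma replaces the recursions and the induction, and~\eqref{eq:quotient} makes the tensor computations unnecessary.

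Two other routes are suggested by the literature. Grady and Gwilliam~\cite{GG_l} attach a curved $L_\infty$ algebra to a Lie algebroid by taking infinite jets of its CE complex, and Cattaneo and Jiang~\cite{CJ} extend this to $L_\infty$ algebroids over dg manifolds. To obtain the bijection in this way, one must also identify the given undeformed differential with the Grothendieck connection, and show that every deformation is a jet prolongation. Alternatively, one can adapt the Fedosov resolution of vector fields of Dolgushev~\cite{Dol}, or its graded version in Liao, Sti\'enon and Xu~\cite{LSX}. This requires lifting both functions and vector fields to flat sections, and proving that the lift preserves Lie brackets. We need none of these comparisons, because the property of squaring to zero is carried by an explicit algebra homomorphism.

Several ingredients are borrowed. The degree count in Step~1 is Cui's. Lemma~\ref{lem:flat} is a form of Fedosov's theorem on flat sections~\cite{Fed}, see also~\cite{Dol,EW}. We prove it in full by inverting an anticommutator, a device known from the deformed Poincar\'e lemma in deformation quantization (see~\cite{Wal} and~\cite[Section~3.6]{Jan}). In the language of Calaque, Campos and Nuiten~\cite{CCN} and of~\cite{CJ}, the quotient map in~\eqref{eq:quotient} is a morphism from $V$ to a transitive $L_\infty$ algebroid, of the kind that occurs in fibrant replacements. Our contribution is the observation that the deformation determines the kernel of this map, and that this suffices for the classification.

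Section~\ref{sec:main} contains the definitions, the theorem and its proof. Appendix~\ref{app} recalls, with proof, the standard description of Lie algebroids by differentials.

\section{Geometric deformation and the Lie algebroid quotient}\label{sec:main}

\subsection{General framework}

Let $V$ be a real vector bundle of finite rank over a smooth manifold $M$. Tensor products are over $C^\infty_M$, commutators are graded, and repeated indices are summed. Put
\[
A:=C^*(\mathfrak h\oplus\mathfrak v)=\Omega_M\otimes\Gamma\bigl(\widehat{\operatorname{Sym}}\,T_M^\vee\otimes\wedge V^\vee\bigr),
\qquad B:=\Gamma\bigl(\wedge V^\vee\bigr)\subset A.
\]
Choose local coordinates $x^i$ on $M$ and a local frame $v^a$ of $V^\vee$. An element of $A$ is then a formal series, with smooth coefficients, in variables $\dd x^i$, $y^i$, $v^a$ of degrees $1$, $0$, $1$. For a monomial,
\begin{itemize}\itemsep=0pt
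\item the {\it form degree} counts the factors $\dd x^i$,
\item the {\it weight} counts the factors $v^a$,
\item the {\it order} counts the factors $\dd x^i$ and $y^i$ together.
\end{itemize}
Thus the degree is the form degree plus the weight, and $B$ is the part of order $0$. By a {\it generator} $z$ we mean a section of the bundle $T_M^\vee\oplus V^\vee$ spanned by the $y^i$ and $v^a$. All operators below are local and act term by term on series, so identities may be checked in a chart.

An $(\Omega_M,\dd)$-linear curved $L_\infty$ structure on $\mathfrak h\oplus\mathfrak v$ is equivalent to its CE differential. This is a square-zero derivation of $A$ of degree $1$ that restricts to $\dd$ on $\Omega_M$. (The curving is required to have positive form degree, which is automatic here for degree reasons.)

The split Abelian extension of $\mathfrak h$ by $\mathfrak v$ depends on connections $\nabla$ on $T_M$ and $\nabla'$ on $V$ and on a gauge, see~\cite{GG_ahat} and~\cite[Section~2.2]{Cui}. Whatever the choices, its CE differential $D$ has the local form
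\begin{equation}\label{eq:D}
Dy^i=\dd x^i+\dd x^jF^i_j(x,y),\qquad Dv^a=\dd x^jH^a_{jb}(x,y)\,v^b,\qquad F^i_j(x,0)=0,
\end{equation}
where $F$ and $H$ are power series in $y$, and $Dv^a|_{y=0}=\nabla'v^a$. From now on, $D$ may be {\it any} CE differential of the form~\eqref{eq:D}.

\begin{Definition}[{\cite[Definition~2.7]{Cui}, in CE form}]
A {\it geometric deformation} of $\mathfrak h\oplus\mathfrak v$ is a CE differential $\tD$ on $A$ such that $\tD-D$ strictly raises the weight.
\end{Definition}

\subsection{The correspondence with Lie algebroids}

Lie algebroid structures $(\rho,[-,-])$ on $V$ correspond bijectively to square-zero derivations $q$ of $B$ of degree $1$, through
\begin{equation}\label{eq:q}
(qf)(\alpha)=\rho(\alpha)f,\qquad
(q\xi)(\alpha,\beta)=\rho(\alpha)\xi(\beta)-\rho(\beta)\xi(\alpha)-\xi([\alpha,\beta]),
\end{equation}
for $f\in C^\infty_M$, $\xi\in\Gamma(V^\vee)$ and $\alpha,\beta\in\Gamma(V)$ (see~\cite{Vain} or Appendix~\ref{app}).

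Any bundle map $\rho\colon V\to T_M$ defines a surjective homomorphism of graded algebras
\[
\pi_\rho\colon\ A\to B,\qquad \pi_\rho|_B={\rm id},\qquad \pi_\rho\bigl(y^i\bigr)=0,\qquad \pi_\rho\bigl(\dd x^i\bigr)=\rho^i_av^a.
\]
In words, $\pi_\rho$ sets $y=0$ and pulls forms back along $\rho$. The first equation of~\eqref{eq:q} reads $qf=\pi_\rho(\dd f)$.

\begin{Theorem}[Cui]\label{thm:main}
The geometric deformations of $\mathfrak h\oplus\mathfrak v$ are in bijection with the Lie algebroid structures on $V$.
\end{Theorem}

We shall show that the bijection is given by the following relation between a deformation $\tD$ and a Lie algebroid with anchor $\rho$ and differential $q$:
\begin{equation}\label{eq:rel}
\pi_\rho\circ\tD=q\circ\pi_\rho.
\end{equation}
There are three steps.
\begin{enumerate}\itemsep=0pt
\item[(1)] A degree count splits $\tD^2=0$ into a linear and a quadratic equation.
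\item[(2)] Solutions of the linear equation are parameterized by their constant terms (see Lemma~\ref{lem:flat}).
\item[(3)] Relation~\eqref{eq:rel} pairs each $\tD$ with exactly one $q$, and each $q$ with exactly one $\tD$ (see Propositions~\ref{prop:down} and~\ref{prop:up}).
\end{enumerate}

\subsection{Step 1: Degree count}

Let $L$ be the graded Lie algebra of derivations of $A$ that vanish on $\Omega_M$. An element $X\in L$ is the same as a $C^\infty_M$-linear map $z\mapsto Xz$ from generators to $A$. Locally,
\[
X=\bigl(Xy^i\bigr)\frac{\partial}{\partial y^i}+\bigl(Xv^a\bigr)\frac{\partial}{\partial v^a}.
\]
The form degree and the order of $X$ are defined to be those of its coefficients $Xz$. The component $X_0$ of order $0$ is called the {\it constant term} of $X$.

If $\tD$ is a geometric deformation, then $Q=\tD-D$ lies in $L$. It raises the degree by $1$ and the weight by at least $1$, so its form degree is $0$. Conversely, an element of $L$ of degree $1$ and form degree $0$ raises the weight by $1$. The two terms of $(D+Q)^2=[D,Q]+Q^2$ have different form degrees. Hence the geometric deformations are the operators $D+Q$, where $Q\in L$ has degree $1$ and form degree $0$, and
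\begin{equation}\label{eq:MC}
[D,Q]=0,\qquad Q^2=0.
\end{equation}

\subsection{Step 2: Linear equation}

Call $X\in L$ {\it flat} if it has form degree $0$ and $[D,X]=0$.

\begin{Lemma}\label{lem:flat}
Every $X_0\in L$ of order $0$ is the constant term of a unique flat $X\in L$. If $X_0$ has degree $k$, then so does $X$.
\end{Lemma}

\begin{proof}
Since $D$ preserves $\Omega_M$, the operator $\partial=[D,-]$ acts on $L$. It squares to zero and raises the form degree by $1$. Consider the globally defined derivations
\[
\delta=\dd x^i\frac{\partial}{\partial y^i},\qquad \kappa=y^i\,\iota_{\partial/\partial x^i}
\]
of $A$, which preserve the order. The derivation $\delta\kappa+\kappa\delta$ kills $B$ and fixes $y^i$ and $\dd x^i$, so it multiplies elements of order $n$ by $n$. Being $C^\infty_M$-linear, $\delta$ and $\kappa$ also act on $L$ through the coefficients.

Let $L_{\geq n}$ consist of the elements whose terms all have order at least $n$. For $X\in L_{\geq n}$,
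\[
(\partial X)z=\delta(Xz)+(D-\delta)(Xz)\pm X(Dz).
\]
By~\eqref{eq:D}, the operator $D-\delta$ strictly raises the order. Moreover, every term of $Dz$ contains a factor $\dd x^j$, which can be pulled out of $X$. So the last two terms have order greater than $n$, and the operator $E:=\partial\kappa+\kappa\partial$ satisfies
\[
EX\equiv nX\pmod{L_{\geq n+1}},\qquad X\in L_{\geq n}.
\]
Thus $E$ maps $L$ into $L_{\geq1}$. On $L_{\geq1}$, which is the product of its components of orders $1,2,\dots$, it is triangular with diagonal entries $1,2,\dots$. Therefore {\it $E$ is bijective on $L_{\geq1}$}. Note also that $E$ commutes with $\partial$ and preserves both degree and form degree.

It follows that there is exactly one $X\in X_0+L_{\geq1}$ with $EX=0$, and that this $X$ has form degree $0$ and the degree of $X_0$. It remains to see that $EX=0$ and $\partial X=0$ are equivalent in form degree $0$. There $\kappa X=0$, so $\partial X=0$ gives $EX=0$. Conversely, if $EX=0$, then $E\partial X=\partial EX=0$. Since $\partial X$ has form degree $1$, it lies in $L_{\geq1}$, and so $\partial X=0$.
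\end{proof}

\subsection{Step 3: Passing to the quotient}

On elements of form degree $0$, the map $\pi_\rho$ just sets $y=0$. Hence, for every $\rho$,
\begin{equation}\label{eq:const}
\pi_\rho(Xz)=X_0z\qquad\text{if $X\in L$ has form degree $0$.}
\end{equation}

\begin{Proposition}\label{prop:down}
For every geometric deformation $\tD=D+Q$, exactly one Lie algebroid structure on $V$ satisfies~\eqref{eq:rel}.
\end{Proposition}

\begin{proof}
Applied to $y^i$, relation~\eqref{eq:rel} says that
\begin{equation}\label{eq:anchor}
\rho^i_av^a+Q_0y^i=0.
\end{equation}
This determines $\rho$. It then determines $q$, because $\pi_\rho$ is surjective.

For existence, define the bundle map $\rho$ by~\eqref{eq:anchor}. In a chart, the kernel of $\pi_\rho$ is the ideal generated by the elements $y^i$ and $\dd x^i-\rho^i_av^a$. By~\eqref{eq:D} and~\eqref{eq:anchor},
\[
\tD y^i\equiv \dd x^i-\rho^i_av^a\qquad\text{modulo the ideal generated by the $y^j$.}
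\]
So the kernel is also generated by the $y^i$ and $\tD y^i$, which proves~\eqref{eq:quotient}. As $\tD^2=0$, the kernel is $\tD$-stable. Hence $\tD$ descends to a square-zero derivation $q$ of $B$ of degree $1$. Its anchor is $\rho$, since $qf=\pi_\rho(\tD f)=\pi_\rho(\dd f)$.
\end{proof}

\begin{Proposition}\label{prop:up}
For every Lie algebroid structure on $V$, exactly one geometric deformation satisfies~\eqref{eq:rel}.
\end{Proposition}

\begin{proof}
Let $\rho$ be the anchor and $q$ the differential, and write $\pi=\pi_\rho$. For $Q\in L$ of degree $1$ and form degree $0$, relation~\eqref{eq:rel} for $\tD=D+Q$ reads
\[
\pi Q=q\pi-\pi D.
\]
Both sides are derivations from $A$ to $B$ along $\pi$, and the left side vanishes on $\Omega_M$. So does the right side, since it sends a function $f$ to $qf-\pi(\dd f)=0$, and sends $\dd f$ to $q^2f=0$. Both sides are therefore $C^\infty_M$-linear, and they agree if and only if they agree on generators. By~\eqref{eq:const}, relation~\eqref{eq:rel} is thus equivalent to
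\begin{equation}\label{eq:Q0}
Q_0z=(q\pi-\pi D)z\qquad\text{for all generators $z$.}
\end{equation}
By Lemma~\ref{lem:flat}, exactly one flat $Q$ has this constant term, and it has degree $1$.

In view of~\eqref{eq:MC}, it remains to show that $Q^2=0$. Since $Q$ is flat, $Q^2=\frac12[Q,Q]$ is flat and equals $\tD^2$. By~\eqref{eq:const} and~\eqref{eq:rel}, its constant term is
\[
\bigl(Q^2\bigr)_0z=\pi\tD^2z=q^2\pi z=0.
\]
So $Q^2=0$, by the uniqueness in Lemma~\ref{lem:flat}.
\end{proof}

Propositions~\ref{prop:down} and~\ref{prop:up} together prove Theorem~\ref{thm:main}.\hfill$\square$

\medskip

The bijection is the one found in~\cite[Proposition~2.16]{Cui}, where it is described through the lowest new brackets $\rho_1$ and $\mu_2$. With the sign convention of~\cite[Appendix~B]{Cui} for $\rho_1$, these are defined by
\[
Q_0=-(\rho_1)^i_a\,v^a\frac{\partial}{\partial y^i}+\frac12(\mu_2)^c_{ab}\,v^av^b\frac{\partial}{\partial v^c}.
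\]

\begin{Corollary}
In every gauge, $\rho_1$ is the anchor of the Lie algebroid, and $\mu_2$ is the torsion
\[
\mu_2(\alpha,\beta)=\nabla'_{\rho(\alpha)}\beta-\nabla'_{\rho(\beta)}\alpha-[\alpha,\beta].
\]
\end{Corollary}

\begin{proof}
The first claim is~\eqref{eq:anchor}. For $\xi\in\Gamma(V^\vee)$, equation~\eqref{eq:Q0} gives $Q_0\xi=q\xi-\pi(\nabla'\xi)$. Now subtract
\[
\pi(\nabla'\xi)(\alpha,\beta)=\rho(\alpha)\xi(\beta)-\rho(\beta)\xi(\alpha)-\xi\bigl(\nabla'_{\rho(\alpha)}\beta-\nabla'_{\rho(\beta)}\alpha\bigr)
\]
from the second equation of~\eqref{eq:q}.
\end{proof}

\begin{Example}
Let $V$ be a trivial bundle over $\mathbb R^m$, and take $F=H=0$ in~\eqref{eq:D}. The Lie algebroid with anchor $\rho^i_a(x)$ and structure functions $C^c_{ab}(x)$ corresponds to
\[
Q=-\rho^i_a(x-y)\,v^a\frac{\partial}{\partial y^i}-\frac12C^c_{ab}(x-y)\,v^av^b\frac{\partial}{\partial v^c},
\]
where the coefficients are expanded as Taylor series in $y$. Indeed, $D$ kills these series, so $Q$ is flat, and its constant term satisfies~\eqref{eq:Q0}.
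\end{Example}

\appendix
\section{Lie algebroids as differentials}\label{app}

For completeness, we verify the classical correspondence~\eqref{eq:q}. A derivation $q$ of $B$ of degree $1$ is given by its restrictions to $C^\infty_M$ and $\Gamma(V^\vee)$, subject only to the Leibniz rules for $q(fg)$ and $q(f\xi)$. Under~\eqref{eq:q}, such data correspond to a bundle map $\rho\colon V\to T_M$ and a skew-symmetric $\mathbb R$-bilinear bracket on $\Gamma(V)$ with
\[
[\alpha,f\beta]=f[\alpha,\beta]+(\rho(\alpha)f)\beta.
\]
On $\omega\in\Gamma(\wedge^2V^\vee)$, the derivation acts by
\[
(q\omega)(\alpha,\beta,\gamma)=\sum_{\rm cyclic}\bigl(\rho(\alpha)\omega(\beta,\gamma)-\omega([\alpha,\beta],\gamma)\bigr).
\]
Put $K(\alpha,\beta)=[\rho(\alpha),\rho(\beta)]-\rho([\alpha,\beta])$. Substitution gives
\[
\bigl(q^2f\bigr)(\alpha,\beta)=K(\alpha,\beta)f,\qquad
\bigl(q^2\xi\bigr)(\alpha,\beta,\gamma)=\sum_{\rm cyclic}\bigl(K(\alpha,\beta)\xi(\gamma)+\xi([[\alpha,\beta],\gamma])\bigr).
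\]
Since $q^2$ is a derivation, it vanishes if and only if $K=0$ and the Jacobi identity holds. These are the remaining axioms of a Lie algebroid.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{CCN}
Calaque D., Campos R., Nuiten J., Lie algebroids are curved Lie algebras, arXiv:2103.10728.

\bibitem{CJ}
Cattaneo A.S., Jiang S., From $L_\infty$ algebroids to $L_\infty$ spaces: Part~I, arXiv:2606.24837.

\bibitem{Cui}
Cui X., The geometric deformation of curved $L_\infty$ algebras and Lie algebroids, \textit{SIGMA} \textbf{22} (2026), 110, arXiv:2307.07497.

\bibitem{Dol}
Dolgushev V., Covariant and equivariant formality theorems, \textit{Adv. Math.} \textbf{191} (2005), 147--177.

\bibitem{EW}
Emmrich C., Weinstein A., The differential geometry of Fedosov's quantization, in Lie Theory and Geometry, \textit{Progr. Math.}, Vol.~123, Birkh\"auser, Boston, 1994, 217--239, arXiv:hep-th/9311094.

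\bibitem{Fed}
Fedosov B.V., A simple geometrical construction of deformation quantization, \textit{J.~Differential Geom.} \textbf{40} (1994), 213--238.

\bibitem{GG_ahat}
Grady R., Gwilliam O., One-dimensional Chern--Simons theory and the $\hat A$ genus, \textit{Algebr. Geom. Topol.} \textbf{14} (2014), 2299--2377, arXiv:1110.3533.

\bibitem{GG_l}
Grady R., Gwilliam O., Lie algebroids as $L_\infty$ spaces, \textit{J.~Inst. Math. Jussieu} \textbf{19} (2020), 487--535, arXiv:1604.00711.

\bibitem{Jan}
Jansen S., $H$-\"aquivariante Morita-\"Aquivalenz und Deformationsquantisierung, arXiv:1004.1656.

\bibitem{LSX}
Liao H.-Y., Sti\'enon M., Xu P., Formal geometry and Tamarkin--Tsygan calculi of dg manifolds, arXiv:2511.12399.

\bibitem{Vain}
Vaintrob A.Yu., Lie algebroids and homological vector fields, \textit{Russian Math. Surveys} \textbf{52} (1997), 428--429.

\bibitem{Wal}
Waldmann S., Poisson-Geometrie und Deformationsquantisierung, Springer, Berlin, 2007.

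\end{thebibliography}

\end{document}
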